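\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\essup}{ess\,sup}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hth}{\hat\theta}
\newcommand{\ul}{\underline{\ell}}
\newcommand{\ol}{\overline{\ell}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\oZ}{\overline{Z}}

\begin{document}

\title{Clocked CUSUM and the Exact Cost of an\\ Unknown Post-Change Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
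\maketitle

\begin{abstract}
We consider online detection of a change from a known density to an unknown member of a smooth family with $K$ parameters, under Lorden's worst-case delay and an average run length of at least $\gamma$. The Window-Limited CUSUM of Xie, Moustakides and Xie has an excess delay of $O(\sqrt{\log\gamma})$, which later work reduced to $O((\log\log\gamma)^2)$. We determine the optimal excess up to a vanishing term. Multiplied by the Kullback--Leibler number, it equals $\frac K2\log\log\gamma$ plus a function of the parameter, and a Kraft inequality describes exactly which continuous functions are possible. The optimum is attained by a recursive test, the Clocked CUSUM, which stores no observations. On a compact parameter set it comes within any fixed tolerance of the optimum with time and memory per sample that do not depend on $\gamma$. If its cost is allowed to grow arbitrarily slowly, it attains the optimum on the whole parameter set, with no minimal signal strength. The family need not be exponential.
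\end{abstract}

\section{Introduction}

Sequential change detection asks for an alarm soon after the distribution of a data stream has changed, while false alarms remain rare. When the densities before and after the change are known, the CUSUM test \cite{page} is exactly optimal \cite{mous} for the worst-case delay of Lorden \cite{lorden}, and it is updated by a single recursion. In most applications the post-change density contains an unknown parameter $\theta\in\mathbb R^K$. It is then natural to ask how much delay this must add, and how much computation is needed to add no more.

Xie, Moustakides and Xie \cite{xmx} insert a sliding-window estimate of $\theta$ into the CUSUM recursion. Let $\D_\theta$ be the worst-case delay, $I(\theta)$ the Kullback--Leibler number and $\gamma$ the required average run length. Their main theorem gives $I(\theta)\D_\theta\le\log\gamma+O(\sqrt{\log\gamma})$ for their Window-Limited CUSUM (WLCUSUM), using a window of order $\sqrt{\log\gamma}$. Halme, Poor and Koivunen \cite{hpk} mix several windows, the longest of order $\log\gamma$, and obtain the remainder $O((\log\log\gamma)^2)$.

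In this article we find the optimal delay up to $o(1)$. Let $F(\theta)$ be the Fisher information matrix and put
\begin{equation}\label{eq:Lambda}
\Lambda_\gamma(\theta)=\log\gamma+c(\theta)+\frac K2\log\frac{\log\gamma}{2\pi e\,I(\theta)}+\frac12\log\det F(\theta).
\end{equation}
Here $c(\theta)$ is the constant, recalled in \eqref{eq:c}, for which the CUSUM that knows $\theta$ has $I(\theta)\D_\theta=\log\gamma+c(\theta)+o(1)$. Given a continuous function $r$ on the parameter set $\Theta$, we prove that the performance
\[
I(\theta)\D_\theta\le\Lambda_\gamma(\theta)+r(\theta)+o(1)
\]
is attainable simultaneously for all $\theta$ \emph{if and only if} $\int_\Theta e^{-r(\theta)}d\theta\le1$. As usual in renewal theory, we except the null set of $\theta$ for which the log-likelihood ratio is arithmetic.

Our contributions are the following. (i)~A test with constant time and memory per sample whose remainder is $\frac K2\log\log\gamma+O(1)$ on compact sets, for general smooth families in any dimension. (ii)~A calibration of this test that also attains the optimal constant term. (iii)~A matching lower bound for all stopping times, and with it a closed formula for the minimax excess delay.

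Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} fixes the setting. The test is defined in Section~\ref{sec:method} and analyzed in Section~\ref{sec:theory}. Section~\ref{sec:lower} gives the lower bound and Section~\ref{sec:examples} gives examples. The longer proofs are in the Appendix.

\section{Related Work}\label{sec:related}

One line of work maximizes or averages the likelihood ratio over the parameter \cite{lorden,lai,sv}. For open-ended tests in exponential families, Pollak \cite{pollak78} showed that a mixture rule is minimax up to $o(1)$; see also \cite{ft}. The closest predecessor of our expansion is due to Siegmund and Yakir \cite{sy}. They extend the result of \cite{pollak85} to multidimensional exponential families and show that a Shiryaev--Roberts rule is minimax up to $o(1)$. So for exponential families the order $\log\log\gamma$ is not new. Their result concerns Pollak's conditional delay, not Lorden's, and mixture statistics have in general no recursion of fixed dimension. For Lorden's delay and finitely many alternatives, optimality up to $O(1)$ is proved in \cite{fs}.

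A second line uses estimates based on past data only. The idea is due to Robbins and Siegmund \cite{rs}, and was developed for change detection in \cite{lp05,cao}. The closest predecessor of our test is that of Lorden and Pollak \cite{lp08}. They restart the estimator whenever the statistic returns to zero, and reach second-order optimality with three registers in one-parameter exponential families. The multiparameter extension \cite{wu} is first-order optimal. The tests of \cite{xmx,hpk} use windows instead of restarts, and \cite{hpk} also treats nonparametric classes, which we do not. To our knowledge, neither the constant term under Lorden's criterion nor the remainder $\frac K2\log\log\gamma+O(1)$ at constant cost for general families has been obtained before.

We use several known ideas. The last two terms of \eqref{eq:Lambda} are the redundancy of universal coding \cite{rissanen,cb}. Our estimator is recursive Fisher scoring \cite{sakrison}, and we analyze it with a potential function in the manner of online learning \cite{hak}. Restarts come from \cite{lp08} and mixtures of predictors inside the CUSUM recursion from \cite{hpk}. The lower bound starts from the change of measure of Moustakides \cite{mous} and uses the classical optimal stopping problem for one-sided tests \cite{crs}.

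\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Setup}

The observations $\xi_1,\xi_2,\ldots$ are independent and generate the filtration $\{\cF_t\}$. Under $\Pro^\theta_\tau$ they have density $f_\infty$ up to time $\tau\ge0$ and density $f_\theta$ afterwards, where $\theta$ lies in an open set $\Theta\subseteq\mathbb R^K$. We write $\Pro_\infty$ when there is no change and $\Pro^\theta$ for $\Pro_0^\theta$. A test is a stopping time $T$. Its average run length (ARL) is $\E_\infty T$, and its worst-case average detection delay (WADD) is
\[
\D_\theta(T)=\sup_{\tau\ge0}\,\essup\,\E_\tau^\theta[(T-\tau)^+\mid\cF_\tau].
\]
We put
\[
\ell_\theta=\log\frac{f_\theta}{f_\infty},\qquad I(\theta)=\E^\theta\ell_\theta(\xi_1),\qquad F(\theta)=\E^\theta[\nabla\ell_\theta(\xi_1)\nabla\ell_\theta(\xi_1)^{\intercal}],
\]
and $Z^\theta_{s,t}=\sum_{i=s+1}^t\ell_\theta(\xi_i)$, $Z_t=Z^\theta_{0,t}$. The argument $\theta$ is dropped when it is clear. Let $\Theta^*$ be the set of $\theta$ for which $\ell_\theta(\xi_1)$ is nonarithmetic, that is, not concentrated on the multiples of one number. Assumptions A1 and A2 of Section~\ref{sec:assume} hold throughout.

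\subsection{The CUSUM Test}

For known $\theta$ the exponential of the CUSUM statistic is $V_t=\max\{V_{t-1},1\}e^{\ell_\theta(\xi_t)}$, with $V_0=0$. Setting $u_k=(1-V_k)^+$, induction gives
\begin{equation}\label{eq:decomp}
V_t=\sum_{k=0}^{t-1}u_k\,e^{Z_{k,t}}.
\end{equation}
The same identity holds for any other sequence of increments. Define
\[
\zeta=\frac1I\exp\Big\{-\sum_{n\ge1}\frac{\E^\theta e^{-Z_n^+}}n\Big\},\qquad
\beta=\sum_{n\ge1}\frac{\E^\theta Z_n^-}{n},\qquad
\kappa=\frac{\E^\theta\ell_\theta(\xi_1)^2}{2I}-\beta,
\]
\begin{equation}\label{eq:c}
c=\log(I\zeta^2)+\kappa-\beta.
\end{equation}
The $n$th term of each series is at most $2\E^\theta e^{-Z_n/2}=2\varrho^n$, where $\varrho=\int\sqrt{f_\theta f_\infty}<1$. Hence all four quantities are continuous in $\theta$.

We use the following classical facts \cite{spitzer}, \cite[Ch.~2]{woodroofe}. First, $\E^\theta\max_{0\le s\le n}(-Z_s)$ is the $n$th partial sum of the series for $\beta$. Second, if $\theta\in\Theta^*$, the overshoot of $\{Z_t\}$ over a level tending to infinity converges in law under $\Pro^\theta$ to a continuous variable $O$, with
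\begin{equation}\label{eq:renewal}
\E O=\kappa,\qquad \E e^{-O}=\zeta=\frac{1-\E e^{-\chi}}{\E\chi},
\end{equation}
where $\chi$ is the first strict ascending ladder height. For such $\theta$ the CUSUM with ARL $\gamma$ has $I\D_\theta=\log\gamma+c+o(1)$ \cite[Sec.~8.2]{tnb}. This last fact serves only to interpret our formulas.

\begin{lemma}[Rate of restarts]\label{lem:restart}
Let $L\ge1$ and $\E_\infty T<\infty$. Put $\bar u_L=\E_\infty(1-\max_{1\le n\le L}e^{Z_n})^+$ and $\varrho_L=\sum_{n>L}\varrho^n$.
\begin{itemize}
\item[(a)] Let $y_k\in[0,1]$, $k\ge0$, and suppose that for $k\ge L$ the variable $y_k$ is a fixed function of $\xi_{k-L+1},\ldots,\xi_k$ with $\Pro_\infty$-mean $\bar y$. Then $|\E_\infty\sum_{k<T}y_k-\bar y\,\E_\infty T|\le L$.
\item[(b)] $0\le\bar u_L-I\zeta\le\varrho_L$.
\item[(c)] $\E_\infty\sum_{k<T}u_k\ge(I\zeta-\varrho_L)\E_\infty T-L$.
\end{itemize}
\end{lemma}

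\begin{proof}
(a) The event $\{T>k-L\}$ is independent of $y_k$, so $\E_\infty\sum_{k=L}^{T+L-1}y_k=\bar y\,\E_\infty T$. This sum differs from $\sum_{k<T}y_k$ by at most $L$.

(b) Let $v_n=\E_\infty\max_{0\le s\le n}e^{Z_s}=\E_\infty\max\{V_n,1\}$. Then $\bar u_L=v_L-v_{L-1}$. Since $\E_\infty e^{Z_n^+}=2-\E^\theta e^{-Z_n^+}$, Spitzer's identity reads
\[
\sum_{n\ge0}s^nv_n=\exp\sum_{n\ge1}\frac{s^n}n\E_\infty e^{Z_n^+}=\frac1{(1-s)^2}\exp\Big\{-\sum_{n\ge1}\frac{s^n}n\E^\theta e^{-Z_n^+}\Big\}.
\]
Letting $s\uparrow1$ shows that the decreasing sequence $\bar u_L$ tends to $I\zeta$. The rate follows from $\E_\infty\min\{1,e^{Z_n}\}\le\varrho^n$.

(c) We have $u_k\ge(1-\max_{1\le n\le L\wedge k}e^{Z_{k-n,k}})^+-\sum_{L<n\le k}\min\{1,e^{Z_{k-n,k}}\}$. Apply (a) and (b) to the first term. For each $n$, bounding $\ind{T>k}$ by $\ind{T>k-n}$ shows that the $n$th subtracted term contributes at most $\varrho^n\E_\infty T$.
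\end{proof}

\section{Proposed Method: Clocked CUSUM Test}\label{sec:method}

An estimator with unlimited memory learns at the optimal rate, but Lorden's criterion allows the pre-change data to mislead it in the worst possible way. We therefore restart the estimator by a separate, slightly pessimistic CUSUM, which we call the \emph{clock}. While the clock is positive, the detection statistic builds up a lead over it. We will show that this lead always pays for the damage done to the estimator.

Fix a compact set $\Theta_0\subset\Theta$. Let $\Theta_1\subset\Theta$ be a finite union of closed balls whose interiors cover $\Theta_0$, and let $H$ be the envelope for $\Theta_1$ from A2 below. Fix a large integer $m$, the \emph{resolution}. Partition $\mathbb R^K$ into cubes of side $m^{-3}$. Let $B_1,\ldots,B_J$ be those that meet $\Theta_0$, with centers $\theta_1,\ldots,\theta_J$. We run one \emph{unit} per cube. For unit $j$ define
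\begin{itemize}
\item the set $\G$ of \emph{seeds}: the points of $m^{-6}\mathbb Z^K$ within distance $m^{-4}$ of $B_j$;
\item the Euclidean projection $\Pi$ onto the ball $\{|\vartheta-\theta_j|\le m^{-2}\}$;
\item the functions $\ul=\ell_{\theta_j}-H/m$ and $\ol=\ell_{\theta_j}+H/m$.
\end{itemize}
The unit stores a statistic $S_t$, a clock $W_t$ and a \emph{learner}. The learner consists of a counter $a_t$ and, for each seed $i\in\G$, an estimate $\hth_t^i$ and a weight $w_t^i$. Its initial state is $a=a_*:=m^{10}$, $\hth^i=i$, $w^i=1/|\G|$. Starting from $S_0=-\infty$ and $W_0=0$, we form the predictive density $p_t=\sum_iw^i_{t-1}f_{\hth^i_{t-1}}$ and update
\begin{equation}\label{eq:update}
S_t=S_{t-1}^++\log\frac{p_t(\xi_t)}{f_\infty(\xi_t)},\qquad W_t=\big(W_{t-1}+\ul(\xi_t)\big)^+.
\end{equation}
If $W_t=0$, the learner returns to its initial state; we call this a \emph{restart}. Otherwise $a_t=a_{t-1}+1$ and
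\begin{equation}\label{eq:learn}
w_t^i=w_{t-1}^i\frac{f_{\hth^i_{t-1}}(\xi_t)}{p_t(\xi_t)},\qquad
\hth_t^i=\Pi\Big(\hth^i_{t-1}+\frac1{a_t}F(\hth^i_{t-1})^{-1}\nabla\ell_{\hth^i_{t-1}}(\xi_t)\Big).
\end{equation}
Let $T_j$ be the first time that the statistic of unit $j$ reaches a threshold $\nu_j>0$. The Clocked CUSUM stops at $\T=\min_jT_j$.

\begin{remark}
The \emph{cost} of a test is the number of real registers it keeps, plus the number of arithmetic operations and evaluations of $f_\vartheta$, $f_\infty$, $\nabla\ell_\vartheta$, $F^{-1}$ and $H$ per sample. The cost of $\T$ is $O(m^{6K})$ and does not depend on $\gamma$ or on $t$. The powers of $m$ were chosen only to separate the scales.
\end{remark}

\subsection{Assumptions and Useful Observations}\label{sec:assume}

\begin{itemize}
\item[A1:] The densities $f_\infty$ and $f_\theta$, $\theta\in\Theta$, are positive with respect to a common $\sigma$-finite measure and define distinct distributions.
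\item[A2:] The map $\theta\mapsto\ell_\theta(x)$ is three times continuously differentiable and $F(\theta)$ is positive definite. For each compact $\Theta_1\subset\Theta$ there is a known finite function $H\ge1$ such that $|\ell_\theta(x)|$ and the norms of its first three derivatives are at most $H(x)$ for $\theta\in\Theta_1$, and $\sup_{\theta\in\Theta_1}\E^\theta H(\xi_1)^4<\infty$.
\item[A3:] $\Theta\setminus\Theta^*$ has Lebesgue measure zero.
\end{itemize}
A3 is needed only for the exact constant term. The density $f_\infty$ may lie in the closure of the family.

The letter $C$ denotes constants that may depend on $\Theta_0$, $\Theta_1$ and $H$, but not on $m$, $\gamma$, $\theta$ or the data. We always take $m\ge m_0$ with $m_0$ large. The term $o_m(1)$ does not depend on $\gamma$ and vanishes as $m\to\infty$. The term $o_\gamma(1)$ vanishes as $\gamma\to\infty$ for fixed $m$. Both are uniform in $j$, in $\theta\in\Theta_0$, and in the change time and history.

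By A2, derivatives of $f_\theta$ of order $n\le3$ are bounded by $CH^nf_\theta$. Integrating along segments gives $\E^\theta\nabla\ell_\theta=0$ and $\E^\theta\nabla^2\ell_\theta=-F(\theta)$. It also shows that $F$ is locally Lipschitz and that, for nearby points of $\Theta_1$,
\begin{equation}\label{eq:TV}
\int H^3|f_\vartheta-f_\theta|\le C|\vartheta-\theta|.
\end{equation}

We will often use the following bound. If $Y_t$ is a martingale with $Y_0=0$ whose increments have third absolute moments at most $C$, then for $\eps>0$ and $y\ge1$,
\begin{equation}\label{eq:max}
\Pro\big(|Y_t|\ge\eps(t+y)\text{ for some }t\big)\le C'\eps^{-3}y^{-3/2}.
\end{equation}
Indeed, Burkholder's inequality gives $\E\max_{t\le n}|Y_t|^3\le C''n^{3/2}$, and one applies Markov's inequality on each block $2^iy\le t+y<2^{i+1}y$.

\begin{definition}
Let $0<\eps\le I(\theta)/2$. An adapted sequence $\{x_t\}$ is \emph{$\eps$-close to $\theta$} if the conditional law of each $x_t$ given the past is within $L^3$-Wasserstein distance $\eps$ of the $\Pro^\theta$-law of $\ell_\theta(\xi_1)$. Let $O_y$ be the overshoot when its partial sums first reach the level $y$. We define $\omega(\theta,\eps)$ as the supremum of
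\[
|\E O_y-\kappa(\theta)|+|\E e^{-O_y}-\zeta(\theta)|
\]
over all such sequences and all $y\ge1/\eps$.
\end{definition}

\begin{lemma}[Overshoot]\label{lem:over}
For $\theta\in\Theta_1$, such sequences satisfy $\Pro(O_y>x)\le Cx^{-2}$ for all $x,y>0$. In particular $\omega\le C$. If $\theta\in\Theta^*$, then $\omega(\theta',\eps)\to0$ as $(\theta',\eps)\to(\theta,0)$. Hence $\omega(\cdot,\eps)\to0$ uniformly on compact subsets of $\Theta^*$.
\end{lemma}

The proof is in the Appendix.

\section{Theoretical Analysis}\label{sec:theory}

We start with false alarms. Let $\mu$ be a positive continuous function on $\Theta$ with $\int_{\Theta_0}\mu\le1$. The calibrated thresholds are
\begin{equation}\label{eq:nu}
\nu_j=\log\gamma+\eps_m+\log\frac{m^{3K}I(\theta_j)\zeta(\theta_j)^2}{\mu(\theta_j)}.
\end{equation}

\begin{lemma}[ARL of Clocked CUSUM]\label{lem:arl}
For any thresholds, $\E_\infty\T\ge1/\sum_je^{-\nu_j}$. Under A3 there is a sequence $\eps_m\to0$ such that the thresholds \eqref{eq:nu} give $\E_\infty\T\ge\gamma$ for all $\gamma\ge\gamma_0(m)$.
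\end{lemma}

\begin{proof}
We may assume $\E_\infty\T<\infty$. Fix a unit $j$ and put $u_k^j=(1-e^{S_k})^+$. Let $\Q_k$ be the law under which $\xi_t$ has conditional density $f_\infty$ for $t\le k$ and $p_t$ for $t>k$. Write $1=e^{S_{T_j}}e^{-S_{T_j}}$ and expand the first factor by \eqref{eq:decomp}. This gives
\begin{equation}\label{eq:fa}
\Pro_\infty(\T=T_j)\le e^{-\nu_j}\sum_{k\ge0}\E_\infty\Big[u_k^j\ind{\T>k}\,\E_{\Q_k}\big[e^{-(S_{T_j}-\nu_j)}\ind{T_j<\infty}\mid\cF_k\big]\Big].
\end{equation}
The right side is at most $e^{-\nu_j}\E_\infty\T$. Summing over $j$ proves the first claim. For the second we sharpen both factors in \eqref{eq:fa}.

The increments in \eqref{eq:update} are within $m^{-2}H(\xi_t)$ of $\ell_{\theta_j}(\xi_t)$, so they exceed $\ul(\xi_t)$. For $k\ge L$, therefore, $u_k^j$ is at most $(1-\max_{1\le n\le L}\exp\sum_{s=k-n+1}^k\ul(\xi_s))^+$. The mean of this bound is at most $\bar u_L(\theta_j)+\E_\infty\min\{1,m^{-1}\sum_{s\le L}H(\xi_s)\}$. Let $L=L_m\to\infty$ so slowly that the last term tends to zero. Lemma~\ref{lem:restart} gives
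\[
\E_\infty\sum_{k<\T}u_k^j\le L_m+\big(I(\theta_j)\zeta(\theta_j)+o_m(1)\big)\E_\infty\T.
\]

Under $\Q_k$ the increments after time $k$ are $m^{-1/2}$-close to $\theta_j$, because \eqref{eq:TV} and a maximal coupling bound the distance by $Cm^{-2/3}$. Let $X_t$ be their partial sums. If $u_k^j>0$, then $S_{k+t}=X_t+\max_{0\le s<t}(-X_s)$. Put $n=\lceil\sqrt{\nu_j}\,\rceil$. By \eqref{eq:max}, with conditional probability $1-o_\gamma(1)$ we have $\max_{t\le n}|X_t|\le\nu_j/4$ and $X_t>0$ for all $t>n$. On that event $S_{T_j}-\nu_j$ is the overshoot of $X_{n+t}-X_n$ over an $\cF_{k+n}$-measurable level that is at least $\nu_j/2$. So the inner expectation in \eqref{eq:fa} is at most $\zeta(\theta_j)+\omega(\theta_j,m^{-1/2})+o_\gamma(1)$.

Now $m^{-3K}\sum_j\mu(\theta_j)\to\int_{\Theta_0}\mu\le1$. Also $m^{-3K}\sum_j\mu(\theta_j)\omega(\theta_j,m^{-1/2})\to0$, by Lemma~\ref{lem:over}, A3 and bounded convergence. Summing \eqref{eq:fa} over $j$ yields
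\[
\gamma e^{\eps_m}\le\big(1+o_m(1)+o_\gamma(1)\big)(\E_\infty\T+CL_m),
\]
where the term $o_m(1)$ does not depend on $\eps_m$. Take $\eps_m$ to be its absolute value plus $1/m$.
\end{proof}

We turn to the delay. Fix $j$ and $\theta\in\Theta_0\cap B_j$, and write $\|v\|^2=v^\intercal F(\theta)v$. Consider an estimate with error $\Delta$, counter $a$ and $n$ steps to go. We bound its future loss by
\[
\Psi(\Delta,a,n)=\frac{an\,\|\Delta\|^2}{2(a+n)}+\frac K2\Big[\log\frac{a+n}a-\frac n{a+n}\Big]+C_1a\|\Delta\|^3+\frac{C_2}{\sqrt a}.
\]
This function is nonnegative and nondecreasing in $n$.

\begin{lemma}[One learning step]\label{lem:step}
The constants $C_1,C_2$ can be chosen, independently of $m$ and $\theta$, so that the following holds. Let $|\vartheta-\theta_j|\le m^{-2}$ and $a\ge a_*$. Put
\[
\Delta=\vartheta-\theta,\qquad \Delta'=\Pi\big(\vartheta+(a+1)^{-1}F(\vartheta)^{-1}\nabla\ell_\vartheta(\xi)\big)-\theta,
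\]
\[
x=\ell_\vartheta(\xi)+\Psi(\Delta,a,n)-\Psi(\Delta',a+1,n').
\]
If $n'\in\{n,(n-1)^+\}$, then $\ul(\xi)\le x\le\ol(\xi)$ for every $\xi$. If $n'=n-1\ge0$ and $\xi\sim f_\theta$, then $\E x\ge I(\theta)$.
\end{lemma}

The proof is in the Appendix. The first conclusion holds for all data, and this is what controls the worst-case history.

\begin{lemma}[Worst-case history]\label{lem:worst}
Fix an integer $N\ge1$, a change time and a history, and relabel time so that the change occurs at $0$. Let $\uZ_t$ and $\oZ_t$ be the partial sums of $\ul(\xi_s)$ and $\ol(\xi_s)$ over $1\le s\le t$. Let $\sigma_t$ be the last minimizer of $\uZ$ on $\{0,\ldots,t\}$. There is an adapted sequence $\{x_t\}$, with partial sums $X_t$, such that $\ul(\xi_t)\le x_t\le\ol(\xi_t)$, $\E[x_t\mid\cF_{t-1}]\ge I$ for $1\le t\le N$, and
\begin{equation}\label{eq:worst}
S_t^+\ge X_t-\oZ_{\sigma_t}-R\qquad(t\ge1).
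\end{equation}
The number $R\ge0$ does not depend on the change time or the history, and
\begin{equation}\label{eq:R}
R\le\frac K2\log\frac N{2\pi e}+\frac12\log\det F-3K\log m+o_m(1)+\frac{Ca_*}N.
\end{equation}
\end{lemma}

\begin{proof}
Let $q_i$ be the probabilities on $\G$ proportional to $\exp(-\frac12a_*\|i-\theta\|^2)$. Put $n_t=N$ for $t\le0$ and $n_t=(N-t)^+$ for $t>0$. Define
\[
R=\sum_iq_i\big[\log(q_i|\G|)+\Psi(i-\theta,a_*,N)\big],
\]
\[
\Phi_t=S_t^++R+\sum_iq_i\Big[\log\frac{w_t^i}{q_i}-\Psi(\hth^i_t-\theta,a_t,n_t)\Big].
\]
Relative entropy and $\Psi$ are nonnegative, so $R\ge0$ and $S_t^+\ge\Phi_t-R$. Whenever the learner is in its initial state, $\Phi_t\ge0$, because $n_t\le N$.

Let $x_t$ be the $q$-average over $i$ of the quantity $x$ of Lemma~\ref{lem:step}, evaluated at $\vartheta=\hth^i_{t-1}$, $a=a_{t-1}$, $n=n_{t-1}$, $n'=n_t$ and $\xi=\xi_t$. It has the stated properties. If there is no restart at $t$, then \eqref{eq:update} and \eqref{eq:learn} give $\Phi_t\ge\Phi_{t-1}+x_t$, since the terms $\log p_t(\xi_t)$ cancel. As $x_t\ge\ul(\xi_t)$, induction from the first observation gives $\Phi_t\ge W_t$ at all times, including those before the change.

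Suppose there is no restart in $(0,t]$. Then $W_0+\uZ_s=W_s\ge0$ for $0\le s\le t$. Hence $\Phi_t\ge W_0+X_t\ge X_t-\uZ_{\sigma_t}\ge X_t-\oZ_{\sigma_t}$. Otherwise the last restart in $(0,t]$ occurs at $\sigma_t$, and $\Phi_t\ge X_t-X_{\sigma_t}\ge X_t-\oZ_{\sigma_t}$. This proves \eqref{eq:worst}.

It remains to bound $R$. The points $\sqrt{a_*}(i-\theta)$ lie on a lattice of spacing $1/m$ and include all its points in the ball of radius $m$. By Riemann sums,
\begin{align*}
\sum_iq_i\Big[\log q_i+\frac{a_*}2\|i-\theta\|^2\Big]&=-\log\sum_ie^{-a_*\|i-\theta\|^2/2}\\
&=-K\log m-\frac K2\log2\pi+\frac12\log\det F+o_m(1),
\end{align*}
and $\sum_iq_ia_*\|i-\theta\|^3\le Ca_*^{-1/2}$. Moreover $\log|\G|=3K\log m+o_m(1)$. The bracket in $\Psi(\cdot,a_*,N)$ is at most $\log N-10\log m-1+2a_*/N$. Adding these terms gives \eqref{eq:R}.
\end{proof}

\begin{theorem}[WADD of Clocked CUSUM]\label{th:wadd}
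Fix $m\ge m_0$ and let $\nu_j=\log\gamma+O(1)$. For $\theta\in\Theta_0\cap B_j$,
\begin{align*}
I\D_\theta(\T)\le{}&\nu_j-3K\log m+\frac K2\log\frac{\log\gamma}{2\pi eI}+\frac12\log\det F+\kappa-\beta\\
&+\omega(\theta,m^{-1/2})+o_m(1)+o_\gamma(1).
\end{align*}
\end{theorem}

The proof, given in the Appendix, applies Wald's identity to \eqref{eq:worst}. The overshoot contributes $\kappa$ and the term $\oZ_{\sigma_t}$ contributes $-\beta$. We can now state our improvement of \cite[Theorem~2]{xmx}.

\begin{theorem}[Asymptotic optimality of Clocked CUSUM]\label{th:main}
\leavevmode
\begin{itemize}
\item[(a)] Let $\Theta_0\subset\Theta$ be compact, $m=m_0$ and $\nu_j=\log(J\gamma)$. Then $\E_\infty\T\ge\gamma$ for all $\gamma>1$, the cost does not depend on $\gamma$, and uniformly on $\Theta_0$,
\[
\D_\theta(\T)\Big/\frac{\log\gamma}{I(\theta)}\le1+\frac K2\,\frac{\log\log\gamma}{\log\gamma}+O\Big(\frac1{\log\gamma}\Big).
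\]
\item[(b)] Assume A3. Let $\Theta_0\subset\Theta^*$ be compact, let $\mu$ be as above, and let $\eps>0$. There is a fixed $m$ such that, for all large $\gamma$, the thresholds \eqref{eq:nu} give $\E_\infty\T\ge\gamma$ and
\[
I(\theta)\D_\theta(\T)\le\Lambda_\gamma(\theta)-\log\mu(\theta)+\eps\qquad(\theta\in\Theta_0).
\]
\item[(c)] Assume A3. Let $\mu$ be positive and continuous with $\int_\Theta\mu\le1$, and let $b(\gamma)\to\infty$ arbitrarily slowly. For large $\gamma$ there are Clocked CUSUM tests $\T_\gamma$ of cost at most $b(\gamma)$, with $\E_\infty\T_\gamma\ge\gamma$, such that uniformly on compact subsets of $\Theta^*$,
\[
I(\theta)\D_\theta(\T_\gamma)\le\Lambda_\gamma(\theta)-\log\mu(\theta)+o(1).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:arl}, Theorem~\ref{th:wadd} and $\omega\le C$. Next insert \eqref{eq:nu} into Theorem~\ref{th:wadd}. By the continuity of $I$, $\zeta$ and $\mu$, for any compact $\Theta_0\subset\Theta$,
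\begin{equation}\label{eq:calib}
I\D_\theta(\T)\le\Lambda_\gamma(\theta)-\log\mu(\theta)+\omega(\theta,m^{-1/2})+o_m(1)+o_\gamma(1).
\end{equation}
Together with Lemmas~\ref{lem:over} and~\ref{lem:arl}, this gives (b).

For (c), take increasing compact sets $\Theta_0^{(l)}$ whose interiors exhaust $\Theta$. For the $l$th set choose $m_l\ge l$ so that the term $o_m(1)$ in \eqref{eq:calib} is at most $1/l$. Then choose $\gamma_l\uparrow\infty$ so that, for $\gamma\ge\gamma_l$, the ARL constraint holds, the term $o_\gamma(1)$ is at most $1/l$, and the cost is at most $b(\gamma)$. Use the $l$th test for $\gamma_l\le\gamma<\gamma_{l+1}$. The error is at most $2/l+\omega(\theta,m_l^{-1/2})$, and Lemma~\ref{lem:over} applies.
\end{proof}

\section{Lower Bound for All Tests}\label{sec:lower}

Theorem~\ref{th:main} shares the false alarms among the values of $\theta$ according to $\mu$. The next theorem shows that every test is subject to such a budget.

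\begin{theorem}[Kraft inequality for the delay]\label{th:lower}
Let $\Theta_0\subset\Theta^*$ be compact, and let $T_\gamma$ be any stopping times with $\E_\infty T_\gamma\ge\gamma$. There are positive measurable functions $\mu_\gamma$ with $\int_{\Theta_0}\mu_\gamma\le1$ such that, uniformly on $\Theta_0$,
\[
I(\theta)\D_\theta(T_\gamma)\ge\Lambda_\gamma(\theta)-\log\mu_\gamma(\theta)-o(1).
\]
For an arbitrary compact $\Theta_0\subset\Theta$ the same holds with $O(1)$ in place of $o(1)$.
\end{theorem}

The proof is in the Appendix. The function $\mu_\gamma$ is essentially the $\Pro_\infty$-mean of a posterior density for $\theta$, computed at the false alarm.

\begin{corollary}[Attainable performance]\label{cor:kraft}
Assume A3 and let $r:\Theta\to\mathbb R$ be continuous. There are tests with $\E_\infty T_\gamma\ge\gamma$ and
\[
\limsup_{\gamma\to\infty}\big[I(\theta)\D_\theta(T_\gamma)-\Lambda_\gamma(\theta)\big]\le r(\theta)\quad\text{for all }\theta\in\Theta^*
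\]
if and only if $\int_\Theta e^{-r(\theta)}d\theta\le1$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{th:main}(c) with $\mu=e^{-r}$. Conversely, on each compact $\Theta_0\subset\Theta^*$, Theorem~\ref{th:lower} gives $\liminf\mu_\gamma\ge e^{-r}$. By Fatou's lemma $\int_{\Theta_0}e^{-r}\le1$. Inner regularity and A3 finish the proof.
\end{proof}

\begin{corollary}[Minimax excess delay]\label{cor:minimax}
Assume A3 and let $\Theta_0\subset\Theta^*$ be compact with positive volume. Then
\begin{align*}
&\inf_{T:\,\E_\infty T\ge\gamma}\ \sup_{\theta\in\Theta_0}\big[I(\theta)\D_\theta(T)-\log\gamma-c(\theta)\big]\\
&\qquad=\frac K2\log\frac{\log\gamma}{2\pi e}+\log\int_{\Theta_0}\frac{\sqrt{\det F(\theta)}}{I(\theta)^{K/2}}\,d\theta+o(1).
\end{align*}
\end{corollary}

\begin{proof}
For the upper bound use Theorem~\ref{th:main}(b) with $\mu$ proportional to the integrand. For the lower bound, solve the inequality of Theorem~\ref{th:lower} for $\mu_\gamma$ and integrate over $\Theta_0$.
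\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Normal Mean-Shift}

Let $f_\infty$ be standard normal on $\mathbb R^K$ and let $f_\theta$ be its shift by $\theta\ne0$. The assumptions hold with $H(x)=C(1+|x|)$, and $\Theta^*=\Theta=\mathbb R^K\setminus\{0\}$. Theorem~\ref{th:main}(c) thus covers every nonzero shift. In particular it removes the barrier $|\theta|\ge\vartheta$ of \cite{xmx}, whose relaxation is proposed there as future work. On the shell $\vartheta\le|\theta|\le\vartheta'$, the minimax excess of Corollary~\ref{cor:minimax} is
\[
\frac K2(\log\log\gamma-1)+\log\frac{2\log(\vartheta'/\vartheta)}{\Gamma(K/2)}+o(1).
\]
The constant diverges as $\vartheta\to0$. So the uniformity in Theorem~\ref{th:main}(c) can only be local.

\subsection{Other Parametric Families}

The change from a Laplace law to a normal law with unknown mean and variance, studied in \cite{xmx}, satisfies A1--A3 with $H(x)=C(1+x^2)$. A shift in a Cauchy location family, which is not an exponential family, satisfies them with constant $H$. For a Poisson rate moving from $\theta_\infty$ to $\theta$, the log-likelihood ratio is arithmetic only when $(\theta-\theta_\infty)/\log(\theta/\theta_\infty)$ is rational. This happens for countably many $\theta$, so A3 holds.

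\section{Conclusion}

We have found the optimal worst-case delay for an unknown post-change parameter up to $o(1)$, and a recursive test that attains it. The results are asymptotic, and we make no claim about performance at moderate $\gamma$. The cost of the test is exponential in $K$. Our proof also needs the cost to grow, however slowly, in order to reach an error of $o(1)$ or to cover a noncompact parameter set. We do not know whether either feature can be avoided.

\appendix

\begin{proof}[Proof of Lemma~\ref{lem:over}]
The increments have conditional mean at least $I/2$ and bounded conditional third moments. By \eqref{eq:max}, $n$ steps after their first visit to a unit interval the partial sums lie in that interval with probability at most $Cn^{-3/2}$. So the expected number of visits is at most $C$. Decomposing according to the position before the crossing gives $\Pro(O_y>x)\le C\sum_{i\ge0}(i+x)^{-3}\le Cx^{-2}$ for $x\ge1$.

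Let $\theta\in\Theta^*$. By \eqref{eq:TV}, a sequence that is $\eps$-close to $\theta'$ is $(\eps+C|\theta'-\theta|^{1/3})$-close to $\theta$. Since $\kappa$ and $\zeta$ are continuous, we may take $\theta'=\theta$. By the tail bound and \eqref{eq:renewal}, it suffices to show that $O_y\to O$ in law as $\eps\to0$, uniformly over the sequences and levels.

Fix a large $A$ and run the sums until they first reach $y-2A$. Except with probability $CA^{-2}$, the remaining distance $y'$ lies in $[A,2A]$. By the conditional quantile transform, couple the later increments with i.i.d.\ copies of $\ell_\theta(\xi_1)$, independent of the past, so that each mean absolute difference is at most $\eps$. Choose $L$ so that this random walk exceeds $3A$ within $L$ steps with probability at least $1-1/A$. With probability at least $1-L\delta$, where $\delta=\sqrt\eps$, the two paths stay within $\delta$ of each other for $L$ steps. On these events the overshoots $O'$ of the walk satisfy, for $x>2\delta$,
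\[
O'_{y'-\delta}>x+2\delta\ \Longrightarrow\ O_y>x\ \Longrightarrow\ O'_{y'+\delta}>x-2\delta.
\]
Let $\eps\to0$ and then $A\to\infty$. The claim follows because $O$ has a continuous law.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Put $v=F(\vartheta)^{-1}\nabla\ell_\vartheta(\xi)$ and $a'=a+1$. We have $\|\Delta\|,\|\Delta'\|\le Cm^{-2}$. As $\Pi$ is a Euclidean contraction, $\|\Delta'-\Delta\|\le CH(\xi)/a$. The coefficient $an/(2(a+n))$ is at most $a/2$, and its partial derivatives lie in $[0,\frac12]$. The bracket in $\Psi$ has partial derivatives at most $1/a$ in absolute value. Hence $|x-\ell_{\theta_j}(\xi)|\le Cm^{-2}H(\xi)\le H(\xi)/m$, which is the first claim.

Next, $\|\Delta'\|\le\|\Delta+v/a'\|$. Indeed, $\Pi$ moves a point along a ray toward $\theta_j$, through points $z$ with $|z-\theta_j|\ge m^{-2}$. Since $|\theta-\theta_j|\le Cm^{-3}$, these points satisfy $(z-\theta)^\intercal F(\theta)(z-\theta_j)\ge0$. So $\|z-\theta\|$ decreases along the way.

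For $\xi\sim f_\theta$, Taylor's formula and A2 give
\[
\E\ell_\vartheta(\xi)\ge I-\tfrac12\|\Delta\|^2-C\|\Delta\|^3,\qquad \|\E v+\Delta\|\le C\|\Delta\|^2,
\]
\[
\E\|v\|^2\le K+C\|\Delta\|,\qquad \E\|v\|^3\le C.
\]
Expanding the square, and using $\|\Delta\|/a^2\le\|\Delta\|^3/a+a^{-5/2}$, we obtain
\begin{equation}\label{eq:two}
\E\|\Delta'\|^2\le\Big(\frac a{a'}\Big)^2\|\Delta\|^2+\frac K{a'^2}+C\Big(\frac{\|\Delta\|^3}a+a^{-5/2}\Big).
\end{equation}
For any $z$ we have $\|\Delta+z\|^3\le\|\Delta\|^3+3\|\Delta\|\Delta^\intercal Fz+3(\|\Delta\|+\|z\|)\|z\|^2$. Taking $z=v/a'$ gives
\[
\E\|\Delta'\|^3\le\Big(1-\frac{3-Cm^{-2}}{a'}\Big)\|\Delta\|^3+\frac{C\|\Delta\|}{a^2}+\frac C{a^3}.
\]
By Young's inequality $C\|\Delta\|/a^2\le\|\Delta\|^3/(2a')+C'a^{-5/2}$. Therefore
\begin{equation}\label{eq:three}
a'\E\|\Delta'\|^3\le a\|\Delta\|^3-\|\Delta\|^3+Ca^{-3/2}.
\end{equation}

Let $A=a+n=a'+(n-1)$, and multiply \eqref{eq:two} by $a'(n-1)/(2A)\le a'/2$. The quadratic terms and the terms containing $K$ are then handled, respectively, by
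\[
1+\frac{a^2(n-1)}{Aa'}=\frac{an}A+\frac1{a'},\qquad
\frac{n-1}{Aa'}=\frac1{a'}-\frac1A\le\log\frac{a'}a-\frac1A.
\]
The last expression is the decrease of the bracket in $\Psi$. The leftover term satisfies $\|\Delta\|^2/a'\le\|\Delta\|^3+a^{-3}$. Using also \eqref{eq:three} and $a^{-1/2}-a'^{-1/2}\ge a^{-3/2}/4$, we arrive at
\[
\E x\ge I+(C_1-C)\|\Delta\|^3+\big(C_2/4-C-CC_1\big)a^{-3/2}.
\]
Choose first $C_1$ and then $C_2$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wadd}]
Condition on the history and apply Lemma~\ref{lem:worst} with $N=\lceil(1+m^{-1/2})\log\gamma/I\rceil$. Put $b=\nu_j+R$, so that $b=\log\gamma+O(\log\log\gamma)$. Let $L=\lceil b^{3/4}\rceil$ and define
\[
T'=\inf\{t\ge L:X_t\ge b+\oZ_{\sigma_L}\},\qquad T''=\inf\{t\ge1:\uZ_t\ge b\}.
\]
The variable $\Xi=2\sum_{s\le L}H(\xi_s)$ bounds both $|X_L|$ and $|\oZ_{\sigma_L}|$. By \eqref{eq:max}, $\Pro(\Xi>y)\le Cy^{-3/2}$ for $y\ge CL$. Since $\E\ul(\xi_1)\ge I-C/m$, for large $\gamma$ and $n\ge N$ we have $\E\uZ_n-b\ge c_mn$ with $c_m>0$. Hence, again by \eqref{eq:max},
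\[
\Pro(T'\vee T''>n)\le\Pro(\uZ_n<b+\Xi)\le C_mn^{-3/2}\qquad(n\ge N).
\]
It follows that $\E(T'\vee T''-N)^+=o_\gamma(1)$.

Let $\mathcal B$ be the event that $\uZ_t\le0$ for some $t>L$. By \eqref{eq:max}, $\Pro(\mathcal B)\le CL^{-3/2}=o_\gamma(1)/N$. Off $\mathcal B$ we have $\sigma_t=\sigma_L$ for all $t\ge L$, so \eqref{eq:worst} shows that the delay is at most $T'$. In every case the delay is at most $T''$, because $S_t\ge\uZ_t$. The mean delay is therefore at most
\[
\E T'+N\Pro(\mathcal B)+\E(T''-N)^+=\E T'+o_\gamma(1).
\]

The conditional drift of $X$ is at least $I$ up to time $N$ and positive afterwards. By Wald's identity,
\[
I\,\E T'-o_\gamma(1)\le I\,\E(T'\wedge N)\le\E X_{T'}=b+\E\oZ_{\sigma_L}+\E O',
\]
where $O'=X_{T'}-b-\oZ_{\sigma_L}$.

The sequence $\{x_t\}$ is $m^{-1/2}$-close to $\theta$, since $|x_t-\ell_\theta(\xi_t)|\le2H(\xi_t)/m$. On $\{\Xi\le b/4\}$ the distance remaining at time $L$ is at least $b/2$, so $\E[O'\mid\cF_L]\le\kappa+\omega(\theta,m^{-1/2})$. On the complement, $\E[O'\mid\cF_L]\le C+2\Xi$ by Lemma~\ref{lem:over}, and this contributes $O(b^{-1/2})$ to $\E O'$.

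Finally, $\oZ_{\sigma_L}=\min_{s\le L}\uZ_s+\frac2m\sum_{s\le\sigma_L}H(\xi_s)$. As $\ul\le\ell_\theta$, the first term has mean at most $-\beta+o_\gamma(1)$. By \eqref{eq:max}, $\Pro(\sigma_L\ge s)\le Cs^{-3/2}$. H\"older's inequality with the fourth moment of $H$ then bounds the mean of the second term by $\frac Cm\sum_ss^{-9/8}$.

Altogether, $I\D_\theta(\T)\le\nu_j+R+\kappa-\beta+\omega(\theta,m^{-1/2})+C/m+o_\gamma(1)$. Now insert \eqref{eq:R}.
\end{proof}

The lower bound needs the following form of the optimality of the one-sided sequential probability ratio test.

\begin{lemma}\label{lem:h}
For $\theta\in\Theta^*$ there is a function $h\ge1$ with these properties, uniformly on compact subsets of $\Theta^*$:
\begin{itemize}
\item[(a)] $h(x+Z_t)$ is a $\Pro^\theta$-submartingale for every $x$;
\item[(b)] $h(x)\le x^++C$, and $x+e^{-x-d}\ge h(x)-Cd$ for all $x\in\mathbb R$ and $d\ge0$;
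\item[(c)] $h(x)\to1+\kappa+\log\zeta$ as $x\to-\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g(x)=x+e^{-x}\ge1$ and $x^*=\log\zeta\le0$. Let $h(x)$ be the mean of $g(x+Z_t)$ at the first $t\ge0$ with $x+Z_t\ge x^*$. Thus $h=g$ on $[x^*,\infty)$, and $h(x)=\E g(x^*+O_{x^*-x})$ for $x<x^*$. Lemma~\ref{lem:over} gives (c) and the first part of (b).

By \eqref{eq:renewal}, $\E g(x+\chi)-g(x)=(1-\zeta e^{-x})\E\chi$. Let $\Sigma_0=0<\Sigma_1<\cdots$ be the successive record values of $Z$. Summing over the records before the crossing gives
\[
g(x)-h(x)=\E\chi\sum_{i\ge0}\E\big(\zeta e^{-x-\Sigma_i}-1\big)^+.
\]
So $g-h$ is nonnegative, continuous and nonincreasing. The Markov property gives $\E h(x+Z_1)=h(x)$ for $x<x^*$, and by continuity also at $x^*$. For $x\ge x^*$, since $\E^\theta e^{-Z_1}=1$,
\[
\E h(x+Z_1)-h(x)=I-\E(g-h)(x+Z_1).
\]
This is nondecreasing in $x$ and vanishes at $x^*$, which proves (a).

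For the rest of (b), choose $A\ge1$ with $g(1-A)\ge\sup_{x\le0}h(x)$. If $x\ge-A$, then $x+e^{-x-d}\ge g(x)-e^Ad$. If $x<-A$, write $x+e^{-x-d}=g(x+d)-d$. This is at least $h(x)-d$ when $d\le1$, and at least $1-d\ge h(x)-Cd$ when $d>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Write $b=\log\gamma$. Truncating $T_\gamma$ does not increase its delay, so we may replace it by a bounded stopping time $T$ with $\E_\infty T\ge\gamma-1$. Fix a small $\eps>0$. Below, $C$ does not depend on $\eps$. The $o$ and $O$ terms refer to $\gamma\to\infty$ with $\eps$ fixed, and they are uniform in $\theta\in\Theta_0$.

\emph{Step 1: a posterior density at the alarm.} Take $\Theta_1$ as in Section~\ref{sec:method}. At time $t$, let $l\le t$ be the least window length with $\max_{\vartheta\in\Theta_1}Z^\vartheta_{t-l,t}\ge(1-2\eps)b$, and put
\[
\varpi_t(\theta)=\exp(Z^\theta_{t-l,t})\Big/\int_{\Theta_1}\exp(Z^\vartheta_{t-l,t})\,d\vartheta.
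\]
Set $\varpi_t=0$ if there is no such $l$. The function $\bar\varpi=\E_\infty\varpi_T$ has integral at most one over $\Theta_1$. Put $\lambda(\theta)=\exp\{\Lambda_\gamma(\theta)-I\D_\theta(T)\}$. We will show that, for large $\gamma$,
\begin{equation}\label{eq:goal}
\lambda(\theta)\ge\eps\quad\Longrightarrow\quad\bar\varpi(\theta)\ge(1-C\sqrt\eps)\lambda(\theta).
\end{equation}
The theorem then follows with $\mu_\gamma=(\bar\varpi+\eps)/(1+\eps\operatorname{vol}\Theta_0)$, on letting $\eps\to0$ slowly. From now on fix $\theta$ with $\lambda=\lambda(\theta)\ge\eps$.

\emph{Step 2: a random changepoint.} Let $V_t$ and $u_k$ belong to the CUSUM for $\theta$, and put $\M=\E_\infty\sum_{k<T}u_k$. Lemma~\ref{lem:restart}(c) gives $\M\ge(I\zeta-o(1))\gamma$. Define a probability $\Q$ on pairs of an index $k$ and a data sequence by
\[
\Q(\{k\}\times A)=\M^{-1}\E_k^\theta[u_k\ind{T>k}\mathbf 1_A].
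\]
Below, $\E$ without indices refers to $\Q$. Given $k$ and $\cF_k$, the later observations are i.i.d.\ with density $f_\theta$, and $T^\circ=T-k$ has conditional mean at most $\D_\theta(T)$. By \eqref{eq:decomp}, for nonnegative $\cF_T$-measurable $Y$,
\begin{equation}\label{eq:com}
\E[Y/V_T]=\E_\infty[Y]/\M.
\end{equation}

We now index all sums from time $k$, and write $M_t=\max_{0\le s\le t}(-Z_s)$. Then $\E M_\infty=\beta$ and $\Q(M_\infty>x)\le e^{-x}$. Because $u_k>0$,
\[
\log V_T=\max_{0\le s<T^\circ}Z_{s,T^\circ}\le Z_{T^\circ}+M_\infty.
\]
Jensen's inequality and \eqref{eq:com} give $I\D_\theta(T)+\beta\ge\E\log V_T\ge\log\M$. Hence $\lambda\le Cb^{K/2}$, and
\[
\alpha:=\log(\gamma I\zeta/\lambda)=b+O(\log b).
\]

\emph{Step 3: a good event.} Put $N=b/I$ and $n=\lceil(1-\eps)N\rceil$. Let $\eps'>0$ be small in terms of $\eps$. Let $\mathcal A$ be the event on which the following hold:
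\begin{itemize}
\item[(i)] for all $0\le s\le t\le2N$, the sums over $(s,t]$ of $H$, of $\nabla^2\ell_\theta$, and of $\ell_\vartheta$ for every $\vartheta\in\Theta_1$ are within $\eps'N$ of their means;
\item[(ii)] $Z_t\ge(1+\eps/2)b$ for all $t>(1+\eps)N$;
\item[(iii)] $T^\circ\ge n$.
\end{itemize}
By \eqref{eq:max}, (i) and (ii) fail with probability $O(N^{-3/2})$. For (i), use a finite net in $\Theta_1$ and the Lipschitz bound $H$. If (i) holds and (iii) fails, then $\log V_T\le(1-\eps/2)b$. By \eqref{eq:com} this has probability at most $e^{(1-\eps/2)b}/\M=O(e^{-\eps b/2})$. Thus $\Q(\mathcal A^c)=O(N^{-3/2})$.

\emph{Step 4: freezing the posterior.} Let $U_t=F^{-1/2}\sum_{s\le t}\nabla\ell_\theta(\xi_s)$, and define
\[
\log\varpi_*=\frac K2\log\frac N{2\pi}+\frac12\log\det F-\frac{|U_n|^2}{2N}.
\]
Since $\E|U_n|^2=Kn\le KN$,
\begin{equation}\label{eq:star}
\E\log\varpi_*\ge\frac K2\log\frac N{2\pi e}+\frac12\log\det F.
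\end{equation}

Suppose that $\mathcal A$ holds and $t:=T^\circ\le(1+\eps)N$. The maximum of $\E^\theta\ell_\vartheta(\xi_1)$ over $\vartheta$ is $I$. So by (i), the window used in $\varpi_T$ has length $l\in[(1-3\eps)N,n]$. It contains only post-change data, and $t-l\le4\eps N$.

Choose a small radius $\rho$ depending on $\eps$, and then $\eps'$ small in terms of $\rho$ and $\eps$. For $|v|\le\rho$, Taylor's formula and (i) give
\[
Z^{\theta+v}_{t-l,t}-Z^\theta_{t-l,t}\le v^\intercal F^{1/2}(U_t-U_{t-l})-\tfrac12(1-4\eps)N\,v^\intercal Fv.
\]
For $|v|>\rho$ with $\theta+v\in\Theta_1$, the left side is at most $-c_\eps N$ with $c_\eps>0$. This follows from (i), because the divergence between $f_\theta$ and $f_{\theta+v}$ is bounded away from zero by A1 and compactness. Integrating over $v$ gives
\[
\log\varpi_T(\theta)\ge\frac K2\log\frac N{2\pi}+\frac12\log\det F-\frac{|U_t-U_{t-l}|^2}{2(1-4\eps)N}-C\eps.
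\]
Moreover $|U_t-U_{t-l}|\le|U_n|+\Upsilon$, where
\[
\Upsilon=\max_{s\le4\eps N}|U_s|+\max_{n\le s\le(1+\eps)N}|U_s-U_n|.
\]
Doob's inequality gives $\E\Upsilon^2\le C\eps N$. Consequently $\log\varpi_T(\theta)\ge\log\varpi_*-d_1$, where
\[
d_1=\frac{(|U_n|+\Upsilon)^2}{2(1-4\eps)N}-\frac{|U_n|^2}{2N}+C\eps\ge0,\qquad \E d_1\le C\sqrt\eps.
\]
Put $d=d_1+M_\infty-M_n$. Then $\E d\le C\sqrt\eps$ for large $\gamma$.

\emph{Step 5: optimal stopping.} For $t\ge n$ let $X_t=Z_t+M_n-\log\varpi_*-\alpha$. After time $n$ this is a random walk with the increments of $Z$. Let $T'=T^\circ\vee n$, a bounded stopping time, and let $Y=e^\alpha\varpi_T(\theta)/V_T\ge0$.

On $\mathcal A$ with $T^\circ\le(1+\eps)N$, Step 4 gives $Y\ge e^{-X_{T'}-d}$. On $\mathcal A$ with $T^\circ>(1+\eps)N$, (ii) gives $X_{T'}\ge\eps b/4$, so $e^{-X_{T'}-d}=o(1)$. By Lemma~\ref{lem:h}(b), on all of $\mathcal A$,
\[
X_{T'}+Y\ge h(X_{T'})-Cd-o(1).
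\]
On $\mathcal A^c$ we use instead
\[
X_{T'}+Y\ge h(X_{T'})-C-X_{T'}^-\ge h(X_{T'})-C-M_\infty-2b.
\]
By Step 3, the error terms here contribute $o(1)$ to the mean.

Next, $X_n=-\eps b+O_\Q(\sqrt b)$ tends to $-\infty$ in probability. Lemma~\ref{lem:h}(a) and (c) therefore give $\E h(X_{T'})\ge\E h(X_n)\ge1+\kappa+\log\zeta-o(1)$. Hence
\begin{equation}\label{eq:final}
\E X_{T'}+\E Y\ge1+\kappa+\log\zeta-C\sqrt\eps-o(1).
\end{equation}

We bound both terms on the left from above. We have $\E T'\le\D_\theta(T)+n\Q(\mathcal A^c)=\D_\theta(T)+o(1)$. Wald's identity, \eqref{eq:star} and the definitions of $\alpha$ and $\lambda$ give
\[
\E X_{T'}\le c+\beta-\log(I\zeta)+o(1)=\kappa+\log\zeta+o(1).
\]
By \eqref{eq:com}, $\E Y=e^\alpha\bar\varpi(\theta)/\M\le(1+o(1))\bar\varpi(\theta)/\lambda$. Inserting these two bounds into \eqref{eq:final} proves \eqref{eq:goal}.

For an arbitrary compact $\Theta_0\subset\Theta$, repeat the argument with $h\equiv1$ and with $\Lambda_\gamma$ replaced by $\Lambda_\gamma-\kappa-\log\zeta$. Properties (a) and (b) of Lemma~\ref{lem:h} are then immediate, and the term $\kappa+\log\zeta$ disappears from both sides. Nonarithmeticity was used nowhere else.
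\end{proof}

\end{document}
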